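\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Per}{\operatorname{Per}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the droplet transition for the Cahn--Hilliard free energy functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Carlen, Carvalho, Esposito, Lebowitz and Marra on droplet formation
in the Cahn--Hilliard model. Dividing the order parameter by its root mean square splits the free energy exactly
into a bulk term and a surface term. One inequality then yields both the limiting free energy and the
uniqueness of the uniform minimizer below the critical density.
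\end{abstract}

\bigskip
\centerline{Mathematics Subject Classification Numbers: 49S05, 52A40, 82B26}

\section{Introduction}

\subsection{The variational problem}

Fix $d\ge2$, and let $\Omega=\R^d/L{\mathbb Z}^d$. With the interface width as the unit of length, the
Cahn--Hilliard free energy of a field $m\in H^1(\Omega)\cap L^4(\Omega)$ is
$$\cF(m)=\int_\Omega\left[\frac12|\nabla m|^2+F(m)\right]\dd x\ ,\qquad F(m)=\frac14(1-m^2)^2\ .$$
Given a density $n$, call $m$ {\em admissible} if its mean over $\Omega$ is $n$. The problem is to determine
\begin{equation}\label{min}
f_L(n)=\inf\{\ \cF(m)\ :\ m\ \mbox{admissible}\ \}\ ,
\end{equation}
and the fields that attain it, when $n$ is slightly larger than $-1$. We write $n=-1+\delta$, and assume
$0<\delta<1$ unless stated otherwise. The answer involves the surface tension and the compressibility,
$$S=\int_{-1}^1\sqrt{2F(h)}\dd h=\frac{2^{3/2}}3\qquad{\rm and}\qquad \chi=\frac1{F''(-1)}=\frac12\ .$$

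\subsection{Two competing states}

Let $\sigma_d$ be the area of the unit sphere in $\R^d$, and let $\omega=\sigma_d/d$ be the volume of the unit
ball. A ball of volume $v$ has perimeter
$$P(v)=d\,\omega^{1/d}v^{1-1/d}\ .$$

The excess mass $\delta L^d$ may condense into a ball of the phase $+1$ surrounded by the phase $-1$.
The volume $V_+$, radius $r_0$ and perimeter $|\Gamma_0|$ of this {\em equimolar} ball are given by
$$V_+=\frac{\delta L^d}2=\omega r_0^d\ ,\qquad |\Gamma_0|=P(V_+)=\sigma_dr_0^{d-1}\ ,$$
and its expected cost is $S|\Gamma_0|$. The excess may instead spread out evenly. The constant field $n$ costs
\begin{equation}\label{uniform}
\cF(n)=(1-\delta/2)^2\delta^2L^d=(1-\delta/2)^2\,S|\Gamma_0|\,C(n)\ ,
\end{equation}
where
\begin{equation}\label{Cdef}
C(n)=\frac{\delta^2L^d}{S|\Gamma_0|}=\frac{2\delta r_0}{dS}
=\frac2{d\chi S}\,\omega^{-1/d}\left(\frac\delta2\right)^{(d+1)/d}L\ .
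\end{equation}

\subsection{The critical scaling regime}

The two costs are comparable when $\delta=KL^{-d/(d+1)}$ with $K$ fixed. In that case $C(n)$ equals
$$D(K)=\frac2{d\chi S}\,\omega^{-1/d}\left(\frac K2\right)^{(d+1)/d}\ .$$
Biskup, Chayes and Koteck\'y \cite{BCK} argued that in this regime only a fraction $\eta$ of the excess
condenses, and that this fraction minimizes
$$\Phi_C(\eta)=\eta^{1-1/d}+C(1-\eta)^2$$
with $C=C(n)$. They proved this for the planar Ising model in \cite{BCKb}.

We recall how $\Phi_C$ is minimized. It increases on $[1,\infty)$, so its minima over $[0,1]$ and
$[0,\infty)$ agree. We denote the common value by $\min\Phi_C$; it is at most $\Phi_C(1)=1$. Put
$$\eta_\star=\frac2{d+1}\ ,\qquad C_\star=\frac1d\left(\frac{d+1}2\right)^{(d+1)/d}\ .$$
The function $\eta^{1/d}(2-\eta)$ takes its largest value, $1/C_\star$, at $\eta_\star$. Hence
\begin{equation}\label{cstar}
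C_\star\,\eta(2-\eta)\le\eta^{1-1/d}\qquad\mbox{for all }\eta\ge0\ ,
\end{equation}
with equality at $\eta_\star$. Since $\Phi_C(\eta)-\Phi_C(0)=\eta^{1-1/d}-C\eta(2-\eta)$, the point $0$ is a
minimizer exactly when $C\le C_\star$, and is the only one when $C<C_\star$.

Now let $C>C_\star$. The derivative $\Phi_C'(\eta)$ has the sign of $(d-1)/(2dC)-\eta^{1/d}(1-\eta)$. The
function $\eta^{1/d}(1-\eta)$ is strictly concave, vanishes at $0$ and $1$, and equals $(d-1)/(2dC_\star)$ at
$\eta_\star$. So $\Phi_C$ decreases on one interval around $\eta_\star$ and increases on either side of it. The
right endpoint $\eta_c(C)\in(\eta_\star,1)$ of this interval is therefore the unique minimizer.

Finally, the solution of $D(K)=C_\star$ is
\begin{equation}\label{kstar}
K_\star=(d+1)\,\omega^{1/(d+1)}\left(\frac{\chi S}2\right)^{d/(d+1)}\ .
\end{equation}

The next three theorems are those of Carlen, Carvalho, Esposito, Lebowitz and Marra
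\cite{CCELM}.\footnote{The closed forms of $C_\star$, $\eta_\star$ and $K_\star$ are misprinted in the May 2005
version of \cite{CCELM}. For instance, $K_\star$ appears there with $2((d+1)/2)^{d/2}$ in place of $d+1$, which
is correct only for $d=2$. The correct value (\ref{kstar}) was pointed out in \cite{GW}.}
The main one identifies the limiting free energy.

\begin{thm}\label{thmA}
For every $K>0$,
\begin{equation}\label{limit}
\lim_{L\to\infty}\frac{f_L}{|\Gamma_0|}\left(-1+KL^{-d/(d+1)}\right)
=\min_{0\le\eta\le1}S\left(\eta^{1-1/d}+D(K)(1-\eta)^2\right)\ .
\end{equation}
If $K<K_\star$, the minimum is attained only at $\eta=0$. If $K>K_\star$, it is attained at a single point
$\eta_c$, and $\eta_c\ge\eta_\star$.
\end{thm}

The proof gives somewhat more. There are $c,\delta_0>0$, depending only on $d$, such that for all $L>0$ and
$0<\delta\le\delta_0$,
\begin{equation}\label{rate}
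-c\,\delta^{1/d}\ \le\ \frac{f_L(n)}{S|\Gamma_0|}-\min\Phi_{C(n)}\ \le\ c\,\delta\ .
\end{equation}

The other two theorems describe the minimizers on either side of $K_\star$.

\begin{thm}\label{thmB}
Let $K<K_\star$. If $L$ is large enough and $-1\le n\le-1+KL^{-d/(d+1)}$, then the constant field $n$ is the
only minimizer in (\ref{min}).
\end{thm}

Let $|x|$ be the distance from $x$ to the origin in $\Omega$. Let $m^\sharp_{\eta,n}$ be the field equal to $1$
for $|x|<\eta^{1/d}r_0$ and to $-1$ elsewhere.

\begin{thm}\label{thmC}
Let $K>K_\star$ and $\epsilon>0$. If $L$ is large enough and
$$-1+KL^{-d/(d+1)}\le n\le-1+L^{-1/2}\ ,$$
then every minimizer in (\ref{min}) has a translate $m$ with
$$\frac1{r_0^d}\int_\Omega\left|m-m^\sharp_{\eta_c,n}\right|^4\dd x\le\epsilon\ .$$
Here $\eta_c=\eta_c(C(n))$ is the optimal fraction at the density $n$.
\end{thm}

The threshold was also found, for a class of bounded domains, by Bellettini, Gelli, Luckhaus and Novaga
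\cite{BGLN}. On the torus, Gelantalis and Westdickenberg \cite{GW} later obtained the energy barrier and the
$\Gamma$--limit, and with Wagner \cite{GWW} they obtained quantitative information on the shape of droplets.

The main difficulty is the lower bound, in which the single potential $F$ must pay for both terms of $\Phi_C$.
In \cite{CCELM} and \cite{GW} this is arranged by dividing $\Omega$ into bulk, interface and droplet, using
levels of $m$ at a distance of order $\delta^{1/3}$ from $\pm1$. The three regions are estimated separately,
with the help of a pointwise upper bound on $m$ and the isoperimetric theorem for small sets in the torus. In
\cite{CCELM} the pointwise bound comes from the Euler--Lagrange equation, and Theorem \ref{thmB} needs a further
argument to exclude very small droplets.

We replace these steps by an identity. If $q^2$ is the mean of $m^2$, then
\begin{equation}\label{variance}
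\cF(m)=L^dF(q)+\int_\Omega\left[\frac12|\nabla m|^2+\frac14(q^2-m^2)^2\right]\dd x\ .
\end{equation}
The first term is already the bulk term. The second is a complete double well energy, with wells at $\pm q$,
and all of it can be spent on the surface term. The Euclidean Sobolev inequality bounds it from below with a
small {\em relative} error, however small the droplet may be. We need no partition of $\Omega$, no pointwise
bound and no Euler--Lagrange equation, and Theorem \ref{thmB} follows in a few lines. The identity does rely on
the quartic form of $F$, whereas the partition method adapts to other potentials.

The use of (\ref{variance}) for this problem appears to be new, although a different exact rewriting of the
quartic, about $m=n$, is used in \cite{CCELM}. The remaining ingredients are known. The trial function is the
fractional droplet of \cite{BCK,CCELM}, normalized by a factor instead of an additive constant. The bound on a
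double well energy by a total variation is that of Modica and Mortola \cite{MM}; for its combination with the
sharp Sobolev inequality, see for instance \cite{MR}. Passing from the torus to $\R^d$ at the price of a volume
term, and using isoperimetric stability to identify the shape, follow \cite{CCELM,GWW}.

Section 2 contains the upper bound. Section 3 contains the lower bound and ends with the proof of Theorem
\ref{thmA}. Section 4 treats the minimizers. Throughout, $c$ denotes a positive constant that depends only on
$d$ and may change from line to line.

\section{The upper bound}

\subsection{A change of variables}

Both bounds rest on the following computation, in which $u$ is the local proportion of the phase $+q$ in a
mixture of the phases $\pm q$.

\begin{lm}\label{change}
Let $q>0$ and $m=q(2u-1)$, and define $\eta$ by $\int_\Omega u\dd x=\eta V_+$. Then
\begin{equation}\label{identity}
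\begin{split}
\cF(m)=L^dF(q)&+2q^2(1-q^2)\int_\Omega u(1-u)\dd x\\
&+\int_\Omega\left[2q^2|\nabla u|^2+4q^4u^2(1-u)^2\right]\dd x\ .
\end{split}
\end{equation}
The field $m$ is admissible if and only if $q(1-\eta\delta)=|n|$, and in that case
\begin{equation}\label{lever}
1-q=\frac q{|n|}\,\delta(1-\eta)\ .
\end{equation}
\end{lm}

\noindent{\bf Proof:} Squaring $1-m^2=(1-q^2)+4q^2u(1-u)$ gives (\ref{identity}). The mean of $m$ is
$q(\eta\delta-1)$. If it equals $n$, then $|n|(1-q)=q(1-\eta\delta)-q(1-\delta)$, which is (\ref{lever}). \qed

\subsection{The trial function}

In the variable $u$, the planar transition profile is $U(z)=(1+e^{\sqrt2z})^{-1}$. With $W=U(1-U)$, we have
$$U(z)+U(-z)=1\ ,\qquad U'=-\sqrt2\,W\ ,\qquad 0<W(z)\le e^{-\sqrt2|z|}\ ,$$
and $\int_\R8W^2\dd z=4\sqrt2\int_0^1s(1-s)\dd s=S$.

\begin{lm}\label{upper}
For all $L>0$ and all $\delta$ below a constant depending only on $d$,
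$$f_L(n)\le S|\Gamma_0|\left(\min\Phi_{C(n)}+c\,\delta\right)\ .$$
\end{lm}

\noindent{\bf Proof:} If $C(n)\le C_\star$, then $\min\Phi_{C(n)}=C(n)$, and the claim follows from
(\ref{uniform}). So let $C(n)>C_\star$. Then $1/r_0\le c\delta$ by (\ref{Cdef}). Since also
$r_0/L=(\delta/(2\omega))^{1/d}$, we have $1\le r_0\le L/4$ for small $\delta$.

Put $\eta=\eta_c(C(n))$ and $R=\eta^{1/d}r_0$. For each real $r$, the function $u(x)=U(|x|-r)$ is Lipschitz on
the torus. Its integral is continuous in $r$ and tends to $0$ as $r\to-\infty$. For $r=R$, integrating over
$|x|<2R$ only,
$$\int_\Omega u\dd x-\omega R^d\ge\sigma_d\int_0^RU(z)\left[(R+z)^{d-1}-(R-z)^{d-1}\right]\dd z\ge0\ .$$
We may therefore fix $r\le R$ with $\int_\Omega u\dd x=\omega R^d=\eta V_+$.

Take $q=|n|/(1-\eta\delta)$, so that $m=q(2u-1)$ is admissible and $1-\delta\le q\le1$. By (\ref{lever}),
$$L^dF(q)\le L^d(1-q)^2\le n^{-2}S|\Gamma_0|\,C(n)(1-\eta)^2\ .$$
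In polar coordinates, with $z=|x|-r$, the two integral terms in (\ref{identity}) add up to at most
$$\sigma_d\int_\R\left(4\delta W+8W^2\right)(R+|z|)^{d-1}\dd z
\le S|\Gamma_0|\left(\eta^{1-1/d}+c\,\delta+\frac c{r_0}\right)\ ,$$
because $(R+|z|)^{d-1}\le R^{d-1}+r_0^{d-2}(1+|z|)^{d-1}$. Add the two estimates, and use $1/r_0\le c\delta$,
$n^{-2}\le1+c\delta$ and $C(n)(1-\eta)^2\le\min\Phi_{C(n)}\le1$. \qed

\section{The lower bound}

\subsection{The bulk contribution}\label{bulksec}

Let $m$ be any admissible field. Define
$$q=\left(\frac1{L^d}\int_\Omega m^2\dd x\right)^{1/2}\ ,\qquad u=\frac12\left(1+\frac mq\right)\ ,\qquad
v=\eta V_+=\int_\Omega u\dd x\ ,$$
and
$$\cE(u)=\int_\Omega\left[2|\nabla u|^2+4u^2(1-u)^2\right]\dd x\ .$$

\begin{lm}\label{bulk}
We have $v=\int_\Omega u^2\dd x$. In particular $\eta\ge0$, and $\eta>0$ unless $m$ is constant. Moreover,
\begin{equation}\label{split}
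\cF(m)\ge(1-\eta)^2\cF(n)+n^4\cE(u)\ .
\end{equation}
\end{lm}

\noindent{\bf Proof:} By the choice of $q$, the function $4q^2u(1-u)=q^2-m^2$ has integral zero. This gives the
formula for $v$, and it removes the middle term from (\ref{identity}), leaving (\ref{variance}). By the Schwarz
inequality, $q\ge|n|$. So the last term of (\ref{identity}) is at least $n^4\cE(u)$, and by (\ref{lever}),
$$|1-q^2|\ge(1+|n|)\,\delta\,|1-\eta|=(1-n^2)|1-\eta|\ .$$
That is, $F(q)\ge(1-\eta)^2F(n)$. \qed

\subsection{The surface tension contribution}

Write $\|Df\|$ for the total variation of $f\in BV(\R^d)$. We use the classical isoperimetric inequality in its
Sobolev form \cite{FF,Maz}:
\begin{equation}\label{sobolev}
\|Df\|\ge P\left(\int_{\R^d}|f|^{d/(d-1)}\dd x\right)\ .
\end{equation}

Let $\phi(s)=3s^2-2s^3$ on $[0,1]$, with $\phi(s)=0$ for $s<0$ and $\phi(s)=1$ for $s>1$. For all real $s$,
\begin{equation}\label{phi}
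0\le\phi(s)\le\min\{1,3s^2\}\ ,\qquad|\phi'(s)|\le6|s(1-s)|\ ,\qquad|s-\phi(s)|\le|s(1-s)|\ .
\end{equation}
The last inequality is clear outside $[0,1]$, and on $[0,1]$ we have $s-\phi(s)=s(1-s)(1-2s)$.

\begin{lm}\label{surface}
Let $u\in H^1(\Omega)\cap L^4(\Omega)$ with $v=\int_\Omega u^2\dd x>0$. There is a period cube $Q\subset\R^d$
such that the function $g$, equal to $\phi(u)$ in $Q$ and to $0$ outside, satisfies
\begin{equation}\label{sandwich}
\left(1-\sqrt{\cE(u)/v}\right)P(v)\ \le\ \|Dg\|\ \le\ \frac{\cE(u)}S+\frac{6dv}L\ .
\end{equation}
\end{lm}

\noindent{\bf Proof:} By (\ref{phi}), $\int_\Omega\phi(u)\dd x\le3v$. So by Fubini's theorem, for each $j$
there is a slice $\{x_j=a_j\}$ of $\Omega$ on which the trace of $\phi(u)$ has integral at most $3v/L$. Take
$Q=\prod_j(a_j,a_j+L)$. The jumps of $g$ across the $2d$ faces of $Q$ contribute at most $6dv/L$ to $\|Dg\|$.
Inside $Q$,
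$$S|\nabla g|\le4\sqrt2\,|u(1-u)|\,|\nabla u|\le2|\nabla u|^2+4u^2(1-u)^2\ .$$
This proves the second inequality in (\ref{sandwich}).

Since $0\le g\le1$ and $d/(d-1)\le2$, we have in $Q$
$$g^{d/(d-1)}\ge g^2\ge u^2-2|u|\,|u-g|\ge u^2-2|u|\,|u(1-u)|\ .$$
By the Schwarz inequality, $\int g^{d/(d-1)}\dd x\ge\theta v$ with $\theta=1-\sqrt{\cE(u)/v}$. If $\theta\ge0$,
then (\ref{sobolev}) gives $\|Dg\|\ge P(\theta v)\ge\theta P(v)$. If $\theta<0$, there is nothing to prove. \qed

\subsection{The two contributions combined}

Only fields that do at least as well as the constant one matter in (\ref{min}). For these, Lemma \ref{bulk}
itself shows that both error terms in (\ref{sandwich}) are small compared with $P(v)$.

\begin{lm}\label{lower}
Let $m$ be admissible with $\cF(m)\le\cF(n)$, and let $c_0=6(1+\omega^{-1/d})$. Then $0\le\eta\le2$, and
\begin{equation}\label{key}
\cF(m)\ge\left(1-c_0\delta^{1/d}\right)S|\Gamma_0|\,\eta^{1-1/d}+(1-\eta)^2\cF(n)\ .
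\end{equation}
\end{lm}

\noindent{\bf Proof:} By Lemma \ref{bulk} we may assume $\eta>0$. From (\ref{split}) and the hypothesis,
\begin{equation}\label{small}
0\le n^4\cE(u)\le\eta(2-\eta)\cF(n)\le2\eta\,\delta^2L^d=4\delta v\ .
\end{equation}
In particular $\eta\le2$. Thus $v\le\delta L^d$, and
\begin{equation}\label{cut}
\frac{6dv}L=6\left(\frac v{\omega L^d}\right)^{1/d}P(v)\le6\left(\frac\delta\omega\right)^{1/d}P(v)\ .
\end{equation}
Insert (\ref{small}) and (\ref{cut}) into (\ref{sandwich}), and use $1-4\delta\le n^4\le1$. The result is
$$n^4\cE(u)\ge\left(1-4\delta-2\sqrt\delta-6(\delta/\omega)^{1/d}\right)SP(v)
\ge\left(1-c_0\delta^{1/d}\right)SP(v)\ .$$
Since $P(v)=|\Gamma_0|\eta^{1-1/d}$, the claim follows from (\ref{split}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmA}:} By (\ref{uniform}), $\cF(n)\ge(1-\delta)S|\Gamma_0|C(n)$. So
(\ref{key}) shows that every admissible $m$ with $\cF(m)\le\cF(n)$ satisfies
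\begin{equation}\label{lowerphi}
\cF(m)\ge\left(1-c_0\delta^{1/d}\right)S|\Gamma_0|\,\Phi_{C(n)}(\eta)\ .
\end{equation}
As $\min\Phi_{C(n)}\le1$, this gives the left half of (\ref{rate}) once $c_0\delta^{1/d}\le1$. The right half is
Lemma \ref{upper}. For $\delta=KL^{-d/(d+1)}$ we have $C(n)=D(K)$, and (\ref{limit}) follows. The minimizers of
$\Phi_{D(K)}$ were determined in the introduction. \qed

\section{The structure of the minimizers}

\subsection{The proof of Theorem \ref{thmB}}

For $n=-1$ we have $\cF(n)=0$, and the claim is clear. For the other values of $n$ in the stated range,
$C(n)\le D(K)<C_\star$. Suppose that $m$ is admissible and not constant, and that $\cF(m)\le\cF(n)$. Then
$0<\eta\le2$, and (\ref{key}), (\ref{uniform}) and (\ref{cstar}) give
$$\left(1-c_0\delta^{1/d}\right)\eta^{1-1/d}\le C(n)\,\eta(2-\eta)\le\frac{D(K)}{C_\star}\,\eta^{1-1/d}\ .$$
Hence $c_0\delta^{1/d}\ge1-D(K)/C_\star>0$. For large $L$ this contradicts $\delta\le KL^{-d/(d+1)}$. \qed

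\subsection{The proof of Theorem \ref{thmC}}

As in \cite{CCELM}, the shape of the droplet comes from the stability of the Euclidean isoperimetric
inequality, due to Bonnesen in the plane and to Hall \cite{H} in higher dimensions. We quote it in the form
proved in \cite{FMP}: if $A\subset\R^d$ has finite perimeter and $0<|A|<\infty$, then there is a ball $B$ with
$|B|=|A|$ and
\begin{equation}\label{stability}
\left(\frac{|A\triangle B|}{|A|}\right)^2\le c\left(\frac{\Per(A)}{P(|A|)}-1\right)\ .
\end{equation}
We also use the co--area formula $\|Dg\|=\int_\R\Per(\{g>t\})\dd t$ for $g\in BV(\R^d)$; see \cite{AFP}.

Take any sequence $L\to\infty$, with densities $n$ in the stated range and minimizers $m$. It suffices to show
that along a subsequence, after translations, $\int_\Omega|m-m^\sharp_{\eta_c,n}|^4\dd x=o(V_+)$. Note that
$\delta\to0$ and $C=C(n)\ge D(K)>C_\star$. We may assume that $C\to C_\infty\in(C_\star,\infty]$. Let $q$, $u$,
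$v$ and $\eta$ be as in Section \ref{bulksec}.

\medskip
\noindent{\em The volume.} By (\ref{lowerphi}) and Lemma \ref{upper},
$$\Phi_C(\eta)\le\min\Phi_C+o(1)\le1+o(1)\ .$$
If $C_\infty=\infty$, it follows that $\eta\to1$, and likewise $\eta_c\to1$. Otherwise
$\Phi_C\to\Phi_{C_\infty}$ uniformly on $[0,2]$, so $\eta$ and $\eta_c$ both tend to the unique minimizer of
$\Phi_{C_\infty}$. In either case the common limit is positive, and
\begin{equation}\label{volume}
v=(1+o(1))\,\eta_cV_+\ .
\end{equation}

\medskip
\noindent{\em The perimeter.} By (\ref{split}), Lemma \ref{upper} and the boundedness of $C(1-\eta)^2$,
$$\frac{n^4\cE(u)}{S|\Gamma_0|}\le\Phi_C(\eta)+c\delta-(1-\delta)C(1-\eta)^2=\eta^{1-1/d}+o(1)\ .$$
With $Q$ and $g$ as in Lemma \ref{surface}, (\ref{sandwich}) and (\ref{cut}) now give $\|Dg\|\le(1+o(1))P(v)$.
Put $\tau=\delta^{1/4}$. The function $\phi$ maps $[\tau,1-\tau]$ increasingly onto an interval of length
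$1-o(1)$. So by the co--area formula there is $s\in[\tau,1-\tau]$ for which $A=\{x\in Q:u(x)>s\}$ satisfies
\begin{equation}\label{perimeter}
\Per(A)\le(1+o(1))P(v)\ .
\end{equation}

\medskip
\noindent{\em The shape.} On $A$, both $1$ and $|1-u|$ are at most $u/\tau$. On $Q\setminus A$, both $1$ and
$|u|$ are at most $(1-u)/\tau$. Hence $|u-1_A|$ and $|u-1_A|^2$ are at most $|u(1-u)|/\tau$ throughout $Q$. By
(\ref{small}),
\begin{equation}\label{close}
\int_Q|u-1_A|^p\dd x\le\frac{\cE(u)}{4\tau^2}\le\frac{\sqrt\delta\,v}{n^4}=o(v)\qquad\mbox{for }p=2,4\ .
\end{equation}
Since $\int_Qu^2\dd x=v$, the case $p=2$ gives $|A|=(1+o(1))v$. By (\ref{perimeter}) and (\ref{stability}),
there is a ball $B$ with $|A\triangle B|=o(v)$. By (\ref{volume}), this remains true if the radius of $B$ is
changed to $\eta_c^{1/d}r_0$.

This radius is $o(L)$, so both $A$ and $B$ project injectively to the torus, and the projection does not
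increase the measure of their symmetric difference. Translate so that $B$ is centered at the origin. Then
$m^\sharp_{\eta_c,n}=2\cdot1_B-1$, and (\ref{close}) with $p=4$ gives $\int_\Omega|u-1_B|^4\dd x=o(V_+)$.
Finally,
$$m-m^\sharp_{\eta_c,n}=2q\,(u-1_B)+(q-1)\,m^\sharp_{\eta_c,n}\ .$$
Here $q=(1-\delta)/(1-\eta\delta)=1+O(\delta)$, so the fourth power of the last term has integral
$O(\delta^4L^d)=o(V_+)$. This completes the proof. \qed

\end{document}
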